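# Lyapunov spectrum and clustering of inertial particles in Kraichnan flows of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov exponents of inertial particles in a smooth isotropic Kraichnan flow are known in closed form in one dimension. In higher dimensions they have been studied by divergent expansions and by simulation. We solve the model in the limit of large dimension $d$, taken after the limit of long time. First, we find the whole Lyapunov spectrum for every Stokes number $St$ and every degree of compressibility. Next, we prove that in the incompressible flow the clustering transition occurs at $St=1/4$. Below this value the Kaplan–Yorke dimension is $d-\frac12(1-\sqrt{1-4St})+o(1)$, and above it the dimension exceeds $d$ by an amount proportional to $d$. Finally, we obtain the rate function for the stretching of a pair separation in the incompressible flow. It is not quadratic, and it has a linear piece when $St<1/4$.

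## 1. Inertial particles in random flows

Heavy particles lag behind the fluid that carries them, so they may gather on fractal sets even in an incompressible flow. The effect is measured by the Lyapunov exponents of their phase-space motion. For particles without inertia in the isotropic Kraichnan ensemble, the exponents and their large deviations are explicit in every dimension [10, 15]. With inertia, the solution described in Gawędzki's lectures [10, Sect. 3.3] covers only $d=1$, where the flow is necessarily potential. We shall show that the model is also solvable as $d\to\infty$, for incompressible as well as compressible flows.

### 1.1 Tangent dynamics

We take the Stokes time as the unit of time. As explained in [10], an infinitesimal phase-space separation has the law of the solution of

$$
\mathrm d\,\delta R=\delta U\,\mathrm dt,\qquad \mathrm d\,\delta U=-\delta U\,\mathrm dt+\mathrm dV\,\delta R, \tag{1.1}
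$$

where $V_t$ is a $d\times d$ Brownian matrix with

$$
\langle \mathrm dV_{ik}\,\mathrm dV_{jl}\rangle=\big[\beta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+\gamma\,\delta_{ij}\delta_{kl}\big]\mathrm dt. \tag{1.2}
$$

We normalize the Stokes number $St$ and the compressibility degree $\wp\in[0,1]$ as in [10], and write $\sigma=2St$ and $m=\frac12$. For $d\ge2$,

$$
\gamma=\sigma\,\frac{d+1-2\wp}{(d-1)(d+2)},\qquad \beta=\sigma\,\frac{d\wp-1}{(d-1)(d+2)},\qquad d\gamma+2\beta=\sigma. \tag{1.3}
$$

Let $\mathbf W_t$ be the propagator of (1.1). Its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2d}$ are given by

$$
\Sigma_k\equiv\lambda_1+\dots+\lambda_k=\lim_{t\to\infty}\tfrac1t\big\langle\ln\|\wedge^k\mathbf W_t\|\big\rangle=\inf_{t>0}\tfrac1t\big\langle\ln\|\wedge^k\mathbf W_t\|\big\rangle. \tag{1.4}
$$

The Kaplan–Yorke dimension [14] is $D=k+\Sigma_k/|\lambda_{k+1}|$, where $k$ is the largest index with $\Sigma_k\ge0$. Following [1, 8], we speak of clustering when $D<d$, that is, when $\Sigma_d<0$.

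### 1.2 Earlier work

The one-dimensional exponents were found in [21] from the Schrödinger problem with a white-noise potential [12]. The top exponent in two and three dimensions was studied in [2, 13, 16, 18].

Closest to the present paper are [8, 22]. There the three-dimensional exponents were expanded to seventh order in $St$, and the divergent series were summed by the Padé–Borel method. These authors found a deficit $3-D$ that rises to about $0.35$ and then vanishes at a critical Stokes number. Such a threshold had been observed numerically in [1]. Numerical and asymptotic results on the rate function may be found in [2, 3].

Fouxon and Horvai [9] proved the pairing rule $\lambda_i+\lambda_{2d+1-i}=-1$, which we shall use. Both [9] and the review [11] record the lack of exact expressions for the exponents when $d>1$. Recent quantitative versions of Furstenberg's theory for large matrices [7] bound gaps between exponents without computing the exponents.

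### 1.3 Results

For real $\mu$, let $\omega=\omega(\mu)$ be the unique positive root of

$$
2(1+\wp)\,\omega^2-\frac{\sigma}{4\omega}=m^2+(1+2\wp)\mu^2, \tag{1.5}
$$

and set

$$
A(\mu)=(1+2\wp)\omega^2-m^2-2\wp\mu^2,\qquad N(\mu)=\frac{4\mu}{\sigma}\max\big(A(\mu),0\big). \tag{1.6}
$$

Let $\mu_+>m$ solve $4\mu_+(\mu_+^2-m^2)=\sigma$. We check in Sect. 3.1 that the odd function $N$ vanishes on an interval $[-\mu_-,\mu_-]$, increases strictly outside it, and satisfies $N(\mu_+)=1$. Moreover,

$$
\mu_->0\iff St<\tfrac14(1+2\wp)^{-3/2}. \tag{1.7}
$$

For $x\in[0,2]$, $x\ne1$, define $\mu(x)$ by $N(\mu(x))=1-x$. We shall see that its integral is

$$
L(x)\equiv\int_0^x\mu(x')\,\mathrm dx'=\frac2\sigma(\omega^2-\mu^2)\big[3(1+\wp)\omega^2-m^2-3\wp\mu^2\big]\Big|_{\mu=\mu(x)}. \tag{1.8}
$$

In the following statements, $St>0$ and $\wp$ are fixed and $d\to\infty$.

- **Theorem 1 (Lyapunov spectrum).** Let $0\le\wp\le1$. Uniformly in $k$,
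$$
\frac{\Sigma_k}{d}=L\Big(\frac kd\Big)-\frac{k}{2d}+o(1).
$$
The error is $O(d^{-1/2})$ if $k/d$ stays away from $1$. If $k/d\to x\in[0,2]\setminus\{1\}$, then $\lambda_k\to\mu(x)-\frac12$. The ratio $D/d$ tends to the unique root $x_*\in(0,2)$ of $L(x)=x/2$.

For $\wp=0$ and $St\le\frac14$ this gives $x_*=1$, which does not decide whether the particles cluster. For that one needs $\Sigma_d$ itself up to $o(1)$.

- **Theorem 2 (Clustering transition).** Let $\wp=0$. If $St<\frac14$ and $\varepsilon=\frac12\big(1-\sqrt{1-4St}\big)$, then
$$
\Sigma_d\to-\varepsilon^2,\qquad \lambda_d\to-\varepsilon,\qquad d-D\to\varepsilon. \tag{1.9}
$$
If $St>\frac14$, then $\omega_0=\omega(0)>m$, $x_*>1$, and
$$
\frac{\Sigma_d}{d}\to\frac{(\omega_0-m)^2(3\omega_0+2m)}{4\omega_0^2-2m^2}>0. \tag{1.10}
$$

To describe fluctuations, let $v_0$ be uniformly distributed on the unit sphere of $\mathbb R^{2d}$. Define the moment exponent and the associated convex rate function by

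$$
g_d(s)=\limsup_{t\to\infty}\tfrac1t\ln\big\langle|\mathbf W_tv_0|^s\big\rangle,\qquad H_d(\lambda)=\sup_s\big[s\lambda-g_d(s)\big].
$$

- **Theorem 3 (Rate function).** Let $\wp=0$. For every real $\lambda$, $H_d(\lambda)/d\to I(\lambda+\frac12)$, where
$$
I(\mu)=\begin{cases}\dfrac2\sigma(\omega-\mu)^2(3\omega^2+2\omega\mu-m^2)&\text{for }|\mu|>\mu_-,\\[1ex] m-\mu&\text{for }|\mu|\le\mu_-.\end{cases} \tag{1.11}
$$

Below, $C$ and $c$ denote positive constants independent of $d$ and of time. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Conclusion.** *At large $d$, the spectrum and the rate function are expressed through the root of the cubic equation (1.5). In the incompressible flow, clustering ends where the gap (1.7) in the limiting spectrum closes.*

## 2. Evolution of volumes

### 2.1 Itô formula for Gram determinants

Inside averages, let $V$ stand for $V_1$. For symmetric $B$ and arbitrary $S$, Eq. (1.2) gives

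$$
\begin{gathered}
\langle VBV^T\rangle=\langle V^TBV\rangle=\gamma\operatorname{tr}B+2\beta B,\qquad \langle VSV\rangle=\gamma S^T+\beta S+\beta\operatorname{tr}S,\\
\langle(\operatorname{tr}SV)^2\rangle=\gamma\operatorname{tr}SS^T+\beta(\operatorname{tr}S)^2+\beta\operatorname{tr}S^2 .
\end{gathered} \tag{2.1}
$$

Suppose that a $2d\times k$ matrix $E$ of rank $k$, with upper block $E_1$ and lower block $E_2$, evolves by

$$
\mathrm dE=\mathcal BE\,\mathrm dt+y^{-1}\begin{pmatrix}0\\ \mathrm dV\,E_1\end{pmatrix},
$$

where $\mathcal B$ is a fixed matrix and $y>0$. For $\theta\in\{0,1\}$ put $G=\theta+E^TE$ and $\Pi=EG^{-1}E^T$. Then $0\le\Pi\le1$. For $\theta=0$, $\Pi$ is the orthogonal projector on the span of $E$.

Under $E\mapsto(1+S)E$, the change of $\ln\det G$ to second order in $S$ is

$$
2\operatorname{tr}\Pi S+\operatorname{tr}\Pi S^T(1-\Pi)S-\operatorname{tr}(\Pi S)^2 .
$$

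In terms of the $d\times d$ blocks of $\Pi$ we therefore have

$$
\mathrm d\ln\det G=\big[2\operatorname{tr}\Pi\mathcal B+y^{-2}\mathcal I\big]\mathrm dt+2y^{-1}\operatorname{tr}(\Pi_{12}\,\mathrm dV), \tag{2.2}
$$

$$
\mathcal I=\big\langle\operatorname{tr}\Pi_{11}V^T(1-\Pi_{22})V-\operatorname{tr}(\Pi_{12}V)^2\big\rangle, \tag{2.3}
$$

where the average is over $V$ at fixed $\Pi$. Put $q_{ij}=\frac1d\operatorname{tr}\Pi_{ij}$. Eqs. (1.3) and (2.1) give

$$
\mathcal I/d=\sigma\big[q_{11}(1-q_{22})-\wp\,q_{12}^2\big]+O(1/d). \tag{2.4}
$$

### 2.2 A Hamilton–Jacobi equation

The substitution $\psi=e^{t/2}\delta R$, $\pi=\dot\psi$ turns (1.1) into

$$
\mathrm d\psi=\pi\,\mathrm dt,\qquad \mathrm d\pi=m^2\psi\,\mathrm dt+\mathrm dV\,\psi. \tag{2.5}
$$

The propagator $M_t$ of (2.5) has determinant $1$ and exponents $\mu_i=\lambda_i+\frac12$. We write $\Lambda_k=\mu_1+\dots+\mu_k$. Itô's formula gives

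$$
\big\langle\|M_t^{\pm1}\|_2^2\big\rangle\le 2d\,e^{Ct}. \tag{2.6}
$$

The averages of $|\psi|^2$, $\psi\cdot\pi$ and $|\pi|^2$ obey a closed linear system with characteristic equation $s^3=4m^2s+2\sigma$. Its dominant root is $2\mu_+$. By Jensen's inequality and the pairing rule,

$$
|\mu_i|\le\mu_+\quad\text{for all } i \text{ and } d. \tag{2.7}
$$

We shall measure volumes in a family of metrics labelled by a point $z=w+iy$ of the upper half-plane and a real number $u$. For a $2d\times k$ matrix $\Omega$ of rank $k$, let

$$
E=e^{u/2}g_zM_t\Omega,\qquad g_z=\frac1{\sqrt y}\begin{pmatrix}y&0\\-w&1\end{pmatrix}\otimes1,\qquad \ell_t=\frac1d\ln\det(\theta+E^TE).
$$

This $E$ is of the type considered above, with

$$
\mathcal B=\begin{pmatrix}w&y\\(m^2-w^2)/y&-w\end{pmatrix}\otimes1 .
$$

In the coordinates $\zeta=(w,\ln y,u)$, the gradient $\nabla\ell=(a,p,x)$ is

$$
a=-2q_{12}/y,\qquad p=q_{11}-q_{22},\qquad x=q_{11}+q_{22}. \tag{2.8}
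$$

Thus the gradient determines $q$, and (2.2) closes up to small terms:

$$
\mathrm d\ell=\big[\mathcal H(\zeta,\nabla\ell)+r\big]\mathrm dt+\mathrm d\mathcal N, \tag{2.9}
$$

$$
\mathcal H=2wp+a(w^2-y^2-m^2)+\frac{\sigma}{4y^2}\big[(1+p)^2-(1-x)^2\big]-\frac{\sigma\wp}4a^2 . \tag{2.10}
$$

Here $r$ is the remainder coming from (2.4), and $\mathrm d\mathcal N=\frac{2}{dy}\operatorname{tr}(\Pi_{12}\mathrm dV)$.

The first variation of $\Pi$ under $E\mapsto(1+S)E$ is $(1-\Pi)S\Pi+\Pi S^T(1-\Pi)$. Hence every $\zeta$-derivative of $\Pi$ is bounded in operator norm for $z$ in a compact set, uniformly in $d,t,u$ and $\Omega$. By (2.1), on such a set and for every multi-index $\alpha$,

$$
|\partial^\alpha\nabla\ell|\le C,\qquad|\partial^\alpha r|\le C/d,\qquad \mathrm d[\partial^\alpha\mathcal N]_t\le(C/d)\,\mathrm dt, \tag{2.11}
$$

where $[\,\cdot\,]$ denotes quadratic variation.

First-order equations for regularized determinants were used to find eigenvalue distributions of non-Hermitian matrix Brownian motions in [4, 6], and we borrow this idea. Here the metric is an additional variable, and the equation has to be controlled for infinite time.

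**Conclusion.** *The logarithm of a transported volume, viewed as a function of the metric, solves a Hamilton–Jacobi equation with errors of order $d^{-1/2}$ per unit time.*

## 3. The Lyapunov spectrum

### 3.1 Equilibrium characteristics

Let $\Delta=\omega^2-\mu^2$. Eqs. (1.5) and (1.6) imply

$$
A+\Delta=\frac\sigma{4\omega}, \tag{3.1}
$$

$$
(1+2\wp)\,\omega A=\omega^3-m^2\omega+\frac{\sigma\wp}2,\qquad(1+2\wp)\frac{\mu^2}{\omega^2}=2+2\wp-\frac{m^2}{\omega^2}-\frac{\sigma}{4\omega^3}.
$$

For $\mu>0$, both $\omega$ and $\mu/\omega$ increase with $\mu$. Wherever $A\ge0$, Eq. (1.6) gives $3\omega^2>m^2$, so $\omega A$ has a positive derivative there. Consequently $N=\frac4\sigma(\omega A)(\mu/\omega)$ increases strictly once $A$ becomes positive, and tends to infinity with $\mu$.

Eq. (1.5) shows that $\omega>|\mu|$ exactly when $|\mu|<\mu_+$, and that $\omega(\mu_+)=\mu_+$. Then (3.1) gives $N(\mu_+)=1$. Finally, $A(0)<0$ means $\omega(0)<m(1+2\wp)^{-1/2}$, which by (1.5) is the condition (1.7).

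Let $\mathcal O$ be the open set of $\mu$ with $A(\mu)>0$ and $|\mu|<\mu_+$. For $\mu\in\mathcal O$ consider the point

$$
w=-\omega,\quad y^2=A,\quad a=-\frac{4\Delta}\sigma,\quad p=\omega a,\quad x=1-\frac{4\mu A}\sigma. \tag{3.2}
$$

By (3.1), $1+p=4\omega A/\sigma$. Substitution in (2.10) gives

$$
\partial_w\mathcal H=\partial_y\mathcal H=\partial_a\mathcal H=\partial_p\mathcal H=0,\qquad\partial_x\mathcal H=2\mu, \tag{3.3}
$$

and $\mathcal H=\frac{4\Delta}\sigma(2\omega^2+A+\wp\Delta)$. By (3.3), this value has derivative $2\mu$ with respect to $x$ along the family (3.2). It vanishes at $x=0$. Being even in $\mu$, it is continuous across $x=1$. Hence it equals $2L(x)$, which proves (1.8).

The matrix $q_*$ corresponding to (3.2) through (2.8) satisfies $0<q_*<1$. Indeed, its trace is $x$ and its eigenvalues differ by $|a|\sqrt{\omega^2+A}$. The condition that this difference be less than $1-|1-x|$ reads

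$$
(\omega+|\mu|)^2(\omega^2+A)<\big(A+\omega(\omega+|\mu|)\big)^2,
$$

and the right side exceeds the left by $A(A+\Delta)>0$.

### 3.2 Large dimension at fixed time

Fix $\mu\in\mathcal O$, and let $z$ and $P_*=(a,p,x)$ be given by (3.2). Take $\theta=1$, $k=2d$ and

$$
\Omega=g_z^{-1}\Big[\big(q_*(1-q_*)^{-1}\big)^{1/2}\otimes1\Big].
$$

Let $\zeta_t=(w,\ln y,-2\mu t)$ and $P_t=\nabla\ell_t(\zeta_t)$. Our choice of $\Omega$ gives $P_0=P_*$. Differentiating (2.9), we get

$$
\mathrm dP=\Big[\nabla_\zeta\mathcal H+\nabla^2\ell\,\big(\nabla_P\mathcal H-(0,0,2\mu)\big)+\nabla r\Big]\mathrm dt+(\mathrm d\nabla\mathcal N)(\zeta_t).
$$

By (3.3) and (2.11), the drift is at most $C|P-P_*|+C/d$ in norm. Gronwall's lemma gives $\langle|P_t-P_*|\rangle\le Ce^{Ct}d^{-1/2}$. For fixed $T$, Eq. (2.9) then yields

$$
\ell_T(\zeta_T)-\ell_0(\zeta_0)\to2T\,F(\mu)\quad\text{in }L^1,
$$

where $F(\mu)=L(x)-\mu x=\max_{x'}[L(x')-\mu x']$.

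Let $\rho_1\ge\dots\ge\rho_{2d}$ be the logarithms of the singular values of $M_T$, and put

$$
F_{d,T}(h)=\frac1d\sum_i(\rho_i/T-h)_+ .
$$

The matrices $g_z^{\pm1}$ and $\Omega^{\pm1}$ are bounded, so $\ell_T(\zeta_T)=2TF_{d,T}(\mu)+O(1)$. Therefore $F_{d,T}(h)\to F(h)$ in probability for each $h\in\mathcal O$, when $d\to\infty$ and then $T\to\infty$.

Let $k/d\to x\in(0,2)\setminus\{1\}$. We have

$$
\frac1{dT}\ln\|\wedge^kM_T\|=\min_h\big[F_{d,T}(h)+hk/d\big].
$$

The function under the minimum is convex. Its limit has a strict minimum, equal to $L(x)$, at $h=\mu(x)\in\mathcal O$. Hence the minima converge in probability. They are uniformly integrable by (2.6), since

$$
0\le\tfrac1d\ln\|\wedge^kM_T\|\le\ln\big(1+\|M_T\|_2^2/2d\big).
$$

We conclude that

$$
\lim_{T\to\infty}\limsup_{d\to\infty}\Big|\frac1{dT}\big\langle\ln\|\wedge^kM_T\|\big\rangle-L(x)\Big|=0. \tag{3.4}
$$

### 3.3 Exchange of the limits

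The Lyapunov exponents require the opposite order of limits. In Newman's solvable ensembles [17] this causes no difficulty, because all initial $k$-planes are statistically equivalent. Our ensemble is invariant only under the diagonal action of $O(d)$ on $\mathbb R^{2d}$, and we need a substitute for that equivalence.

Take $\theta=u=0$ and $\Omega^T\Omega=1$, so that $x=k/d$ identically. Put $a_T(\Omega)=\langle\ell_T(z=i)\rangle$.

- **Lemma 1.** Consider two such frames $\Omega,\Omega'$ in dimensions $d\le d'$, with the same $x$ and with $|1-x|\ge\nu>0$. For integer $T$,
$$
|a_T(\Omega)-a_T(\Omega')|\le C_\nu\big(1+Td^{-1/2}\big). \tag{3.5}
$$

To prove this, realize both systems on one probability space and let $\mathcal D=\ell-\ell'$. Since $\mathcal H$ is quadratic in $(a,p)$, Eq. (2.9) gives the transport equation

$$
\mathrm d\mathcal D=(b_t\cdot\nabla_{w,y}\mathcal D+r-r')\,\mathrm dt+\mathrm d(\mathcal N-\mathcal N').
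$$

In complex notation, with bars denoting the half-sums of the two gradients,

$$
b_t(z)=z^2-m^2+\frac fy,\qquad f=\frac\sigma2\big(-\wp\,y\bar a+i(1+\bar p)\big).
$$

From $0\le q\le1$ we get $|ya|\le1$ and $2\ge1+p=q_{11}+(1-q_{22})\ge|1-x|$. Thus $|f|\le2\sigma$ and $\operatorname{Im}f\ge\sigma\nu/2$.

These bounds confine the trajectories of $b$. Let $\varrho=1+|z|^2$ and

$$
\Theta(z)=\ln(\varrho/y)+w/\varrho .
$$

The sublevel sets of $\Theta$ are compact in the upper half-plane. Its derivative along $z^2-m^2$ is

$$
-\frac{2w(1+m^2)}\varrho+\frac{w^2-y^2-m^2}\varrho-\frac{2w^2(|z|^2-m^2)}{\varrho^2},
$$

which is bounded and tends to $-1$ as $|z|\to\infty$. Its derivative along $f/y$ is at most

$$
-\frac{\sigma\nu}{2y^2}+\frac{C}{y\sqrt\varrho}\le-\frac{\sigma\nu}{4y^2}+\frac{C_\nu}\varrho .
$$

The sum is negative outside a compact set. Hence the solution of $\dot z_t=-b_t(z_t)$ with $z_T=i$ stays, for $0\le t\le T$, in a deterministic compact set $\mathcal K$ independent of $d,d'$ and $T$.

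This curve is not adapted, so we treat the noise pathwise. On $[j,j+1]$ let $\mathcal M_t$ be the increment of $\mathcal N-\mathcal N'$ since time $j$. The function $\mathcal D-\mathcal M$ is $C^1$ in $(t,z)$, and its derivative along $z_t$ is $b\cdot\nabla\mathcal M+r-r'$. Therefore

$$
|\mathcal D_{j+1}(z_{j+1})-\mathcal D_j(z_j)|\le C/d+C\sup_{j\le t\le j+1}\|\mathcal M_t\|_{C^1(\mathcal K)} .
$$

The $C^1$ norm is bounded by the Sobolev $H^3$ norm on a neighborhood of $\mathcal K$. By Doob's inequality and (2.11), the right side has mean $O(d^{-1/2})$. Summing over $j$ and using $|\mathcal D_0|\le C$ on $\mathcal K$, we obtain (3.5). ∎

### 3.4 Proof of Theorem 1

The Markov property gives $a_{nT}(\Omega)\ge n\inf a_T$. With (1.4), this implies

$$
\inf_\Omega a_T(\Omega)\le\frac{2T\Lambda_k}d\le\frac2d\big\langle\ln\|\wedge^kM_T\|\big\rangle. \tag{3.6}
$$

Let $\Omega_1$ consist of the first $k$ right singular vectors of $M_T$. The volume spanned by $M_T\Omega$ is at least $\|\wedge^kM_T\|\,|\det\Omega_1^T\Omega|$. For uniformly distributed $\Omega$, the square of the last factor has the law of $(\det\Gamma_1)^2/\det\Gamma^T\Gamma$. Here $\Gamma$ is a standard Gaussian $2d\times k$ matrix and $\Gamma_1$ is its upper square block.

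Numerator and denominator are products of $\chi^2$ variables, and $\langle\ln\chi_n^2\rangle=\ln n+O(1)$. The mean logarithm of the ratio is thus $-\ln\binom{2d}k+O(k)\ge-Cd$. Hence the right side of (3.6) is at most $\sup_\Omega a_T(\Omega)+C$.

By Lemma 1, all three terms in (3.6) agree up to $C_\nu(1+Td^{-1/2})$. Together with (3.4), this shows that $\Lambda_k/d\to L(x)$ whenever $k/d\to x\in(0,2)\setminus\{1\}$.

The linear interpolations of $\Lambda_k/d$ are concave in $k/d$, and uniformly Lipschitz by (2.7). So they converge uniformly on $[0,2]$, and their slopes converge at every interior point $x\ne1$. At $x=0$ and $x=2$, the convergence of the slopes follows from their monotonicity and (2.7). The statement about $D$ follows because $L$ is concave, $L(0)=L(2)=0$ and $L'(0)=\mu_+>\frac12$.

For the rate of convergence, apply Lemma 1 to $(d,k)$ and $(nd,nk)$ and let $T\to\infty$. The two normalized sums of exponents differ by at most $C_\nu d^{-1/2}$. It remains to let $n\to\infty$. ∎

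As a check, expanding (1.5) and (1.6) for small $St$ gives $\mu(x)-\frac12=St\,[1-2(1+\wp)x]+O(St^2)$ for $x<1$. This is the large-$d$ form of the equally spaced tracer spectrum [10, Sect. 3.2.1].

**Conclusion.** *The limiting spectrum is read off from equilibrium points of the Hamiltonian (2.10). Confinement of the characteristics allows the limits of long time and large dimension to be exchanged.*

## 4. Clustering in incompressible flows

From now on $\wp=0$, so that $\beta=-\gamma/(d+1)$ and $A=\omega^2-m^2$.

For $St>\frac14$ we have $\omega_0>m$ and $\sigma=4\omega_0(2\omega_0^2-m^2)$. By (1.8), $L(1)-m$ then equals the right side of (1.10). This proves the second part of Theorem 2.

Let $St<\frac14$. Setting $\omega=m$ in (1.5) gives $\mu_-=\frac12-\varepsilon$. Theorem 1 and the ordering of the exponents imply

$$
\limsup_{d\to\infty}\lambda_d\le-\varepsilon. \tag{4.1}
$$

To go further, we shall follow one particular $d$-plane for a time polynomial in $d$ and then compare it with a stationary plane. We use the coordinates $R=\delta R$ and $\xi=\delta R+\delta U$, in which

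$$
\mathrm dR=(\xi-R)\,\mathrm dt,\qquad\mathrm d\xi=\mathrm dV\,R. \tag{4.2}
$$

In this section $\mathbf W_t$ denotes the propagator in these coordinates.

### 4.1 A metastable plane

Write the general solution of (4.2) as

$$
\xi_t=\Xi_t(\xi_0+J_tR_0),\qquad R_t=Y_t\xi_t+Q_tR_0, \tag{4.3}
$$

with $\Xi_0=Q_0=1$ and $Y_0=J_0=0$. This is possible as long as $\Xi$ is invertible, that is, until $Y$ explodes. The matrix $Y^{-1}-1$ is the Riccati variable of [8, 22]. With $K=\langle VYV\rangle$, Itô's formula gives

$$
\begin{aligned}
\mathrm dY&=(1-Y+YKY)\,\mathrm dt-Y\mathrm dV\,Y,& \mathrm d\Xi^{-1}&=\Xi^{-1}(K\,\mathrm dt-\mathrm dV)Y,\\
\mathrm dQ&=(-1+YK)Q\,\mathrm dt-Y\mathrm dV\,Q,& \mathrm dJ&=\Xi^{-1}(\mathrm dV-K\,\mathrm dt)Q,
\end{aligned} \tag{4.4}
$$

$$
\mathrm d\ln\det\Xi=\operatorname{tr}(Y\mathrm dV)-\tfrac12\operatorname{tr}(KY)\,\mathrm dt. \tag{4.5}
$$

By (2.1), $\|\langle VSV\rangle\|\le2\gamma\|S\|$ and $\langle(\operatorname{tr}SV)^2\rangle\le2\gamma\|S\|_2^2$.

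The roots of $2-2n+\sigma n^2$ are $n_-=2\varepsilon/\sigma$ and $n_+=2(1-\varepsilon)/\sigma$. Fix a small $\delta>0$ such that

$$
\alpha\equiv\sigma(n_-+\delta)+\delta=2\varepsilon+O(\delta)<1 .
$$

- **Lemma 2.** Let $T=d^{15}$. For large $d$, with probability $1-O(d^{-3})$, the representation (4.3) holds up to time $T$, and
$$
\|Y_T\|\le d,\quad\|J_T\|\le d^6,\quad\|\Xi_T^{-1}\|\le d^2e^{\alpha T/2},\quad\|Q_T\|\le d^2e^{-(2-\alpha)T/2},
$$
$$
\big|T^{-1}\ln\det\Xi_T+\varepsilon^2\big|\le C\delta,
$$
with $C$ independent of $\delta$.

For the proof, introduce

$$
n_0=\tfrac1d\operatorname{tr}Y,\qquad n_1=\tfrac1d\operatorname{tr}YY^T,\qquad n_2=\tfrac1d\operatorname{tr}(YY^T)^2.
$$

Stop the process at the first time $\vartheta$ when $n_1=n_-+\delta$ or $n_2=C_0$, where $C_0$ is a large constant chosen below. Before $\vartheta$ we have $\|Y\|\le(C_0d)^{1/4}$, hence $\|K\|\,\|Y\|=O(d^{-1/2})$. By (2.1) and (4.4), the drifts $b_j$ of the $n_j$ satisfy

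$$
\begin{aligned}
b_0&=1-n_0+O(d^{-1/4}),\\
b_1&=2n_0-2n_1+\sigma n_1^2+O(d^{-1/4}),\\
b_2&\le4n_2^{3/4}-4(1-\sigma n_1)n_2+O(d^{-1/4}).
\end{aligned} \tag{4.6}
$$

In the last line, each of the four Itô contractions of adjacent factors in $\operatorname{tr}(YY^TYY^T)$ contributes $d\gamma\,n_1n_2$ and a nonpositive $\beta$-term. Each of the two contractions of opposite factors contributes at most $2\gamma\|Y\|^3n_2^{3/4}$.

The quadratic variations of the $n_j$ grow at rate $O(d^{-1/2})$. The largest rate, that of $n_2$, is bounded by $Cd^{-3}\operatorname{tr}(YY^T)^5$. Apply the exponential martingale inequality on each unit time interval. Except with probability $CTe^{-cd^{1/4}}$, the three stopped martingale parts then change by at most $Cd^{-1/8}(1+s)$ over every subinterval of $[0,T]$ of length $s$. We work on this event.

Variation of constants gives $n_0=1-e^{-t}+o(1)$, uniformly up to $\vartheta\wedge T$. Thus $b_1\le-c\delta$ when $n_1\in[n_-+\delta/2,n_-+\delta]$. Crossing this strip upward in a time $s$ would require

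$$
\delta/2\le-c\delta s+Cd^{-1/8}(1+s),
$$

which is impossible for large $d$. Since $\sigma n_1<\alpha<1$, we may choose $C_0$ so that $b_2\le-1$ when $n_2\in[C_0/2,C_0]$. This strip cannot be crossed either. Hence $\vartheta>T$.

Integrating the equation for $n_1$ shows that the time average of $\sigma(n_--n_1)(n_+-n_1)$ is $o(1)$. Since $n_1\le n_-+\delta$, the time average of $|n_1-n_-|$ is at most $C\delta$. The drift in (4.5) is

$$
-\tfrac12\big[d\gamma\,n_1+\beta\operatorname{tr}Y^2+\beta d^2n_0^2\big]=-\tfrac\sigma2(n_1-n_0^2)+o(1),
$$

and $\frac\sigma2(n_--1)=\varepsilon-St=\varepsilon^2$. The stopped martingale in (4.5) has variance $O(T)$, so it exceeds $T^{3/4}$ in modulus with probability $O(T^{-1/2})$. This proves the estimate of $\det\Xi_T$.

Because $\beta<0$, Eq. (2.1) gives $\langle VBV^T\rangle\le\gamma\operatorname{tr}B$ for $B\ge0$. It follows from (4.4) that

$$
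e^{-\alpha t}\|\Xi_t^{-1}\|_2^2\qquad\text{and}\qquad e^{(2-\alpha)t}\|Q_t\|_2^2,
$$

stopped at $\vartheta$, are positive supermartingales for large $d$. Both start at $d$, so each reaches $d^4$ with probability at most $d^{-3}$. Stop also when this happens. Before that time, $\|\Xi_t^{-1}\|_2\|Q_t\|_2\le d^4e^{-(1-\alpha)t}$. The stopped $J$ therefore satisfies $\langle\|J\|_2^2\rangle\le Cd^8$, and Chebyshev's inequality completes the proof. ∎

### 4.2 Transversality of a stationary plane

The process induced by (4.2) on the compact Grassmannian of $d$-planes has a stationary law. Fix one, and let $(R,\xi)$ be the two $d\times d$ blocks of an orthonormal frame of a plane with this law. The mean logarithmic volume of the transported frame is linear in time. Its slope $\Sigma_*$ satisfies $\Sigma_*\le\Sigma_d\le Cd$.

We need to know that this plane is rarely close to the plane $\xi+JR=0$. The next estimate is in the spirit of Wegner's bound [20] and of Śniady's regularization by Gaussian noise [19].

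- **Lemma 3.** For every deterministic matrix $J$,
$$
\big\langle\ln|\det(\xi+JR)|\big\rangle\ge-Cd^2(1+\|J\|)^2. \tag{4.7}
$$

Apply (2.2) with $\theta=0$, $E_1=\sqrt y\,R$ and $E_2=(\xi+JR)/\sqrt y$. For $y\le1$, Eq. (4.2) gives $\|\mathcal B\|\le C(1+\|J\|)^2/y$. The function $\ln\det G$ differs from twice the logarithmic volume by a bounded function of the plane, so its mean drift is $2\Sigma_*$. Consequently

$$
\langle\mathcal I(y)\rangle/y^2\le Cd(1+\|J\|)^2/y\qquad\text{for }y\le1 .
$$

For $y\ge1$ we use $|\mathcal I|\le Cd$. Hence, for $y_0\le1$,

$$
\Big\langle\int_{y_0}^\infty\mathcal I(y)\frac{\mathrm dy}{y^2}\Big\rangle\le Cd(1+\|J\|)^2\big(1+|\ln y_0|\big). \tag{4.8}
$$

We next bound the integral from below for each plane. Suppose first that $R$ and $\xi+JR$ are invertible, and take the singular value decomposition $(\xi+JR)R^{-1}=\sum s_iu_iv_i^T$. The span of $E$ has the orthonormal basis $(yv_i,s_iu_i)/\sqrt{y^2+s_i^2}$. Put $\tilde V_{ij}=u_i^TVv_j$. Then (2.3) gives

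$$
\frac{\mathcal I(y)}{y^2}=\sum_{i,j}\frac{y^2\langle\tilde V_{ij}^2\rangle-s_is_j\langle\tilde V_{ij}\tilde V_{ji}\rangle}{(y^2+s_i^2)(y^2+s_j^2)}\ge\sum_{i,j}\langle\tilde V_{ij}^2\rangle\,\frac{y^2-s_is_j}{(y^2+s_i^2)(y^2+s_j^2)} .
$$

Each fraction on the right has integral zero over $(0,\infty)$ and changes sign once, from negative to positive. Its integral over $(y_0,\infty)$ is therefore nonnegative. For $i=j$ this integral equals $y_0/(y_0^2+s_i^2)$, and

$$
\langle\tilde V_{ii}^2\rangle=\gamma+2\beta(u_i\cdot v_i)^2\ge\gamma/3 .
$$

Keeping only the diagonal terms, we find

$$
\int_{y_0}^\infty\mathcal I(y)\frac{\mathrm dy}{y^2}\ge\frac\gamma3\,\frac{\operatorname{tr}\Pi_{11}(y_0)}{y_0}. \tag{4.9}
$$

Both sides are continuous on the Grassmannian, so (4.9) holds for every plane. Finally,

$$
\ln|\det(\xi+JR)|=\tfrac12\ln\det\big[R^TR+(\xi+JR)^T(\xi+JR)\big]-\int_0^1\operatorname{tr}\Pi_{11}(y)\frac{\mathrm dy}y .
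$$

The first term is at least $-d\ln(1+\|J\|)$. By (4.8), (4.9) and $\gamma\ge c/d$, the integral has mean at most $Cd^2(1+\|J\|)^2$. ∎

### 4.3 Proof of Theorem 2

Let $\mathcal G$ be the event of Lemma 2. By (2.6), the logarithms of the volume expansion factors of $\mathbf W_T$ are bounded in modulus by a random variable of $L^2$ norm $CdT$. The complement of $\mathcal G$ therefore contributes at most $CdT\,d^{-3/2}=o(T)$ to the averages below.

By (4.3), $\mathbf W_T$ is the matrix $\operatorname{diag}(Q_T,\Xi_T)$ multiplied on each side by a block triangular matrix. On $\mathcal G$ these two factors have norms polynomial in $d$. Also $\|Q_T\|\,\|\Xi_T^{-1}\|<1$, so the $d$ largest singular values of the diagonal factor are those of $\Xi_T$. Hence, on $\mathcal G$,

$$
\begin{aligned}
\ln\|\wedge^d\mathbf W_T\|&\le\ln\det\Xi_T+Cd\ln d,\\
\ln\|\wedge^{d-1}\mathbf W_T\|&\le\ln\det\Xi_T+\alpha T/2+Cd\ln d .
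\end{aligned}
$$

Using the infimum in (1.4), we get for large $d$

$$
\Sigma_d\le-\varepsilon^2+C\delta,\qquad\Sigma_{d-1}\le-\varepsilon^2+\varepsilon+C\delta. \tag{4.10}
$$

For a lower bound, start from a stationary frame $(R_0,\xi_0)$ independent of the noise on $[0,T]$. Its volume at time $T$ is at least

$$
|\det\xi_T|=\det\Xi_T\;|\det(\xi_0+J_TR_0)| .
$$

Conditioning on the noise and applying Lemma 3 on $\mathcal G$ gives

$$
T\Sigma_d\ge T\Sigma_*\ge-(\varepsilon^2+C\delta)T-Cd^{14}-o(T).
$$

Since $T=d^{15}$ and $\delta$ is arbitrary, $\Sigma_d\to-\varepsilon^2$. The second bound in (4.10) then gives $\liminf\lambda_d\ge-\varepsilon$, and (4.1) shows that $\lambda_d\to-\varepsilon$. Thus $\Sigma_{d-1}\to\varepsilon-\varepsilon^2>0$, and

$$
D=d-1+\Sigma_{d-1}/|\lambda_d|=d-\varepsilon+o(1).\qquad∎
$$

**Conclusion.** *For $St<1/4$, the leading $d$-dimensional volumes contract at the finite rate $\varepsilon^2$. The limiting dimension deficit $\varepsilon$ grows from $0$ to $1/2$ and has a square-root singularity at the transition.*

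## 5. Large deviations of the pair separation

We work with (2.5), whose moment exponent is $g_d(s)+ms$. Put

$$
G_d(\kappa)=\frac{g_d(\kappa d)}d+m\kappa,\qquad G(\kappa)=\sup_{|\mu|>\mu_-}\big[\kappa\mu-I(\mu)\big].
$$

We shall show that $G_d\to G$ by the usual test-function bounds on a principal eigenvalue, cf. [5].

### 5.1 Upper bound

Fix $|\mu|>\mu_-$, so that $\omega>m$. Let $w=-\omega$, $y^2=\omega^2-m^2$ and $\kappa=N(\mu)-1$. Write $e=(e_1,e_2)=g_z(\psi,\pi)$ and $q=|e_1|^2/|e|^2$.

With this choice of $z$, the off-diagonal part of $\mathcal B$ is antisymmetric and does not change $|e|$. The noise in $e_2$ has covariance $y^{-2}(\gamma|e_1|^2+2\beta e_1e_1^T)$, with $\beta=O(d^{-2})$. The generator $\mathcal L$ of (2.5) therefore satisfies

$$
\frac{\mathcal L|e|^{\kappa d}}{|e|^{\kappa d}}=d\Big[\kappa\omega(1-2q)+\frac\sigma{2y^2}\big(\kappa q+\kappa^2q(1-q)\big)\Big]+O(1),
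$$

uniformly in $e$. Using $\sigma(1+\kappa)=4\mu y^2$, we find that the maximum of the bracket over real $q$ is

$$
-\omega+\frac{2y^2}\sigma(\omega^2+\mu^2)=\kappa\mu-I(\mu).
$$

The equality follows from $\sigma=4\omega(2\omega^2-m^2-\mu^2)$. As $|e|$ is a norm, $\limsup G_d(\kappa)\le\kappa\mu-I(\mu)$. When $\mu$ varies, $\kappa$ takes every real value except $-1$.

### 5.2 Lower bound

Now let $\kappa$ be arbitrary and $|\mu|>\mu_-$. As in [3, 16, 18], we use the reduced variables $X=\psi\cdot\pi/|\psi|^2$ and $Z=|\pi|^2/|\psi|^2-X^2$. They obey $\mathrm d\ln|\psi|=X\,\mathrm dt$ and

$$
\begin{aligned}
\mathrm dX&=(m^2-X^2+Z)\,\mathrm dt+\sqrt{\gamma+2\beta}\;\mathrm dB_1,\\
\mathrm dZ&=\big((d-1)\gamma-4XZ\big)\mathrm dt+2\sqrt{\gamma Z}\;\mathrm dB_2,
\end{aligned}
$$

with independent Brownian motions $B_1,B_2$. At the point $(X,Z)=(\mu,\sigma/4\omega)$, the limits of the drifts and of $d$ times the variances are

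$$
(b_1,b_2)=\big(2(\omega^2-\mu^2),\ \sigma(\omega-\mu)/\omega\big),\qquad(c_1,c_2)=(\sigma,\ \sigma^2/\omega).
$$

By (1.5), $\sum b_i^2/2c_i=I(\mu)$.

Let $\eta$ be the displacement of $(X,Z)$ from this point. For small $r>0$ put

$$
\Phi=|\psi|^{\kappa d}\exp\Big(-d\sum_i\frac{b_i\eta_i}{c_i}\Big)\,h^3,\qquad h=(r^2-|\eta|^2)_+ .
$$

The exponential factor cancels the drift at $\eta=0$ up to $O(1/d)$. Where $h>0$, differentiation gives

$$
\frac{\mathcal L\Phi}\Phi\ge d\big(\kappa\mu-I(\mu)-Cr\big)-C+\frac{c|\eta|^2}{dh^2}-\frac C{dh}-\frac{Cr|\eta|}h .
$$

The last three terms add up to at least $-Cdr^2-C/(dr^2)$. The function $\Phi$ is $C^2$ away from the origin, is bounded by a multiple of $|(\psi,\pi)|^{\kappa d}$, and has positive initial mean. Its guaranteed growth rate is thus a lower bound for $dG_d(\kappa)$. Letting $d\to\infty$ and then $r\to0$, we obtain $\liminf G_d(\kappa)\ge G(\kappa)$.

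### 5.3 Proof of Theorem 3

The two bounds give $G_d(\kappa)\to G(\kappa)$ for $\kappa\ne-1$, and convexity extends this to $\kappa=-1$. They also show that the supremum defining $G$ is attained at $\mu$ when $\kappa=N(\mu)-1$. The Legendre transform of $G$ therefore equals $I(\mu)$ for $|\mu|>\mu_-$.

Letting $\mu\to\pm\mu_-$, we see that $G(-1)=-m$ and that the subdifferential of $G$ at $-1$ contains $[-\mu_-,\mu_-]$. On this interval the Legendre transform is $m-\mu$. Since $G$ is finite and superlinear, the Legendre transforms of the convex functions $G_d$ converge pointwise to that of $G$. ∎

Two identities follow from (1.5), (1.8) and (1.11). The first is the symmetry $I(-\mu)=I(\mu)+2\mu$, of Gallavotti–Cohen type. The second is $I(\mu)=F(\mu)$ for $|\mu|\le\mu_+$. In that range, $H_d(\lambda)$ agrees with $\sum_i(\lambda_i-\lambda)_+$ up to $o(d)$.

**Conclusion.** *Inertia makes the large deviations of the stretching rate non-Gaussian even in an isotropic flow. The gap in the limiting spectrum appears as a linear piece of the rate function.*

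## 6. Final remarks

We have obtained closed expressions, with no expansion in the Stokes number, for the Lyapunov spectrum at any compressibility. For the incompressible flow we have also found the clustering threshold, the dimension deficit and the rate function of pair separation.

These results are asymptotic in $d$ and do not give exact values for $d=2$ or $3$. We have not determined the deficit at $St=1/4$ itself, nor the width of the crossover around that point at finite $d$. The joint large deviations of all $2d$ stretching exponents also remain to be found.
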